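\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharpness of the Mukhin--Tarasov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the Mukhin--Tarasov lower bound for the number of real solutions of an osculating Schubert problem is attained, in every Grassmannian and for arbitrary Schubert conditions, whenever at most two of the osculation points are real. With three real points, the bound can fall short of the true minimum by an arbitrarily large amount. It is nevertheless attained for any number of real points if two of them cut out a horizontal or vertical strip.

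The result for two real points is then extended to the Gaudin model of every simple Lie algebra, by means of the action of the long element on canonical bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Consider a Schubert problem in a Grassmannian, posed with respect to flags osculating the rational normal curve. The theorem of Mukhin, Tarasov, and Varchenko \cite{MTV1, MTV2}, formerly the Shapiro conjecture, asserts that if the osculation points are real, then so are all the solutions. If some of the points form complex conjugate pairs, the problem is still defined over $\mathbb{R}$, but the number of real solutions varies with the points. How small can this number be?

The first lower bounds were topological degrees, found by Eremenko and Gabrielov \cite{EG1} and generalized by Soprunova and Sottile \cite{SS}. The experiments of Hein, Hillar, and Sottile \cite{HHS} then revealed that the minimum depends on how many of the points are real. Mukhin and Tarasov \cite{MT} accounted for this dependence with a bound valid for every osculating problem: There are at least $|a|$ real solutions, where $a$ is the signature of a Hermitian form, computed by a character value. Lu \cite{Lu} obtained analogous bounds in types $B$ and $C$.

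The bound $|a|$ matches the experimental minimum in many examples, but not in all of them (cf. Hein--Sottile--Zelenko \cite{HSZ}), and the problem of deciding when it is sharp has remained open. To our knowledge, the best general result concerns \textit{simple} conditions, i.e., those given by a single box. If all conditions but one are simple, Levinson and Purbhoo \cite{LP} construct instances whose real solutions correspond to the terms of the Murnaghan--Nakayama rule, so the bound is attained when those terms have the same sign.\footnote{Earlier, Eremenko and Gabrielov \cite{EG2} found instances of the simple problem with two real points and no real solutions, when the dimension and codimension of the subspaces are both even. The minimum for one further family, again with all conditions but one simple, is determined in \cite{HHS}.}

In this article, we allow arbitrary conditions and determine exactly how many real points can be present if the bound is always to be sharp. The answer is two.

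\subsection{The Grassmannian}

Impose conditions $\alpha$ at $0$ and $\beta$ at $\infty$, either of which may be empty. Impose conditions $\lambda^1, \ldots, \lambda^{\ell}$ at further real points, and conditions $\mu^1, \ldots, \mu^c$ at conjugate pairs of points. Let $\gamma$ be the partition complementary to $\beta$. Then
\begin{equation} \label{adef}
a = \left\langle s_{\alpha} \prod_{i=1}^{\ell} s_{\lambda^i} \prod_{j=1}^c s_{\mu^j}(x_1^2, x_2^2, \ldots), \; s_{\gamma} \right\rangle.
\end{equation}
Let $N$ be the least number of real solutions over all choices of points. We prove the following.
\begin{itemize}
\item If $\ell = 0$, then $N = |a|$. The minimum is attained by \textit{every} instance whose points lie on the imaginary axis (Theorem~\ref{main}).
\item For all $\ell$, the minimum $N$ is at most an explicit sum of products of Littlewood--Richardson numbers. If $\gamma/\alpha$ is a horizontal or vertical strip, this sum is $|a|$, so again $N = |a|$ (Theorem~\ref{upper}).
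\item For all $k \geq 1$, there is a problem with $\ell = 1$ for which $a = 0$ and $N \geq 2^k$ (Theorem~\ref{gap}).
\end{itemize}
We do not determine $N$ for all problems with $\ell \geq 1$.

The first result comes from composing two reflections. If the points lie on the imaginary axis, then the reflection in that axis fixes every solution. Hence complex conjugation acts on the solutions as the half-turn $x \mapsto -x$ does. The half-turn is holomorphic, so its fixed points can be counted by intersection theory.

\subsection{The Gaudin model}

The solutions of an osculating Schubert problem correspond to the joint eigenvalues of the Gaudin algebra of $\mathfrak{sl}_n$ on a space of highest weight vectors in a tensor product (cf. \cite{MTV2}). In this form, the question makes sense for any simple Lie algebra. The signature $a$ is the trace of the operator exchanging the tensor factors at conjugate points.

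The count on the Grassmannian is no longer available, and we replace it with a count of crystal components. For points on the imaginary axis, the operator in question reverses the tensor factors. The reversal is the product of two symmetries coming from the long element of the Weyl group, one for the individual factors and one for the whole tensor product. On an isotypic subquotient, both permute the canonical basis, so the trace involves no cancellation. Together with a theorem of Halacheva, Kamnitzer, Rybnikov, and Weekes \cite{HKRW}, this shows that the signature bound is sharp in every type when at most two points are real (Theorem~\ref{gaudin}).

Section 2 collects the facts we need about Schubert problems and symmetric functions. Problems with at most two real points are treated in section 3, and those with more in section 4. Section 5, which is independent of sections 3 and 4, concerns the Gaudin model.

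\section{Background}

\subsection{Osculating Schubert problems}

Let $\Gr(n,d)$ be the Grassmannian of $n$-dimensional spaces of complex polynomials in $x$ of degree less than $d$. Partitions indexing Schubert varieties are understood to have at most $n$ parts, each at most $d-n$. We write $\lambda^{\vee}$ for the complement of $\lambda$ in this rectangle, and we set
\[E(\lambda) := \lbrace \lambda_n, \lambda_{n-1} + 1, \ldots, \lambda_1 + n - 1 \rbrace.\]

The \textit{exponents} of $X \in \Gr(n,d)$ at $z \in \mathbb{C}$ are the $n$ orders of vanishing at $z$ of the nonzero elements of $X$. The Schubert cell $\Omega^{\circ}_{\lambda}(z)$ consists of the spaces whose set of exponents at $z$ is $E(\lambda)$. The cell $\Omega^{\circ}_{\lambda}(\infty)$ consists of the spaces whose set of degrees is $E(\lambda^{\vee})$.

The closure $\Omega_{\lambda}(z)$ of $\Omega^{\circ}_{\lambda}(z)$ has codimension $|\lambda|$. Its class is the Schur function $s_{\lambda}$, evaluated at the Chern roots of the dual of the tautological bundle.

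We freely use the following property of the Wronskian. If $f_1, \ldots, f_m$ have distinct orders $e_1, \ldots, e_m$ at $z$, then $\Wr(f_1, \ldots, f_m)$ has order $e_1 + \cdots + e_m - \binom{m}{2}$ at $z$. The same holds for degrees.

\begin{df}
A \textit{configuration} $C$ is a finite list of partitions $\nu^i$ attached to distinct points $z_i \in \mathbb{C}^{\times}$. Set $|C| := \sum_i |\nu^i|$ and $s_C := \prod_i s_{\nu^i}$. For partitions $\alpha, \gamma$ with $|\gamma| - |\alpha| = |C|$, the \textit{solution scheme} is
\[S(\alpha, C, \gamma) := \Omega_{\alpha}(0) \cap \bigcap_i \Omega_{\nu^i}(z_i) \cap \Omega_{\gamma^{\vee}}(\infty).\]
We say that $C$ is \textit{transverse} if $S(\alpha, C, \gamma)$ is reduced for all such $\alpha, \gamma$.
\end{df}

\begin{prop}[Eisenbud--Harris \cite{EH1}] \label{proper}
The scheme $S(\alpha, C, \gamma)$ is finite of length $\langle s_{\alpha} s_C, s_{\gamma} \rangle$. Each of its points lies in the open cell of each of the Schubert varieties defining it.
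\end{prop}

\begin{thm}[Mukhin--Tarasov--Varchenko \cite{MTV1, MTV2}] \label{mtv}
If the points of $C$ are real, then $C$ is transverse, and every point of $S(\alpha, C, \gamma)$ is real.
\end{thm}

\subsection{Real problems}

We call a configuration \textit{symmetric} if it is invariant under complex conjugation of its points.

\begin{df}
A \textit{real problem} is a list $(\alpha, \gamma; \lambda^1, \ldots, \lambda^{\ell}; \mu^1, \ldots, \mu^c)$ of partitions such that
\[|\gamma| - |\alpha| = \sum_i |\lambda^i| + 2 \sum_j |\mu^j|.\]
An \textit{instance} is a symmetric configuration $C$ in which each $\lambda^i$ is attached to a real point and each $\mu^j$ is attached to both points of a nonreal conjugate pair. We denote by $N$ the minimum, over all instances, of the number of real points of $S(\alpha, C, \gamma)$, counted with multiplicity.
\end{df}

Since $PGL_2(\mathbb{R})$ acts on osculating problems, and $\alpha$ and $\gamma^{\vee}$ may be empty, singling out $0$ and $\infty$ entails no loss of generality. The problems with at most two real osculation points are those that can be written with $\ell = 0$.

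\begin{thm}[Mukhin--Tarasov \cite{MT}] \label{mt}
For every real problem, $N \geq |a|$, where $a$ is given by \eqref{adef}.
\end{thm}

\subsection{Dominoes}

For a partition $\lambda$ and $p \in \lbrace 0, 1 \rbrace$, let $n_p(\lambda)$ be the number of elements of $E(\lambda)$ congruent to $p$ modulo $2$. Let $\lambda^{(p)}$ be the partition whose exponent set, formed with $n_p(\lambda)$ in place of $n$, is $\lbrace e : 2e + p \in E(\lambda) \rbrace$. The pair $(\lambda^{(0)}, \lambda^{(1)})$ is the \textit{$2$-quotient} of $\lambda$.

Let $\epsilon(\lambda)$ be the sign of the shuffle that moves the even elements of $E(\lambda)$ ahead of the odd elements. Adding a horizontal domino to $\lambda$ preserves $\epsilon(\lambda)$, and adding a vertical domino reverses it.

For a symmetric function $f$, set
\[D(\gamma/\alpha; f) := \begin{cases} \left\langle f, \; s_{\gamma^{(0)}/\alpha^{(0)}} \, s_{\gamma^{(1)}/\alpha^{(1)}} \right\rangle & \text{if } n_0(\alpha) = n_0(\gamma), \\ 0 & \text{otherwise.} \end{cases}\]
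If $f$ is a product of Schur functions, then $D(\gamma/\alpha; f) \geq 0$. If $D(\gamma/\alpha; f) \neq 0$, then $\gamma$ is obtained from $\alpha$ by successively adding dominoes.

\begin{prop}[Littlewood \cite{Littlewood}] \label{little}
For every symmetric function $f$,
\[\langle s_{\alpha} \, f(x_1^2, x_2^2, \ldots), s_{\gamma} \rangle = \epsilon(\alpha) \epsilon(\gamma) D(\gamma/\alpha; f).\]
\end{prop}

\begin{proof}
The adjoint of $f \mapsto f(x_1^2, x_2^2, \ldots)$ is the ring homomorphism given by $h_{2k} \mapsto h_k$ and $h_{2k+1} \mapsto 0$. Apply it to $s_{\gamma/\alpha} = \det (h_{e - e'})_{e \in E(\gamma), e' \in E(\alpha)}$, and sort the rows and columns by parity.
\end{proof}

\section{Instances on the imaginary axis}

Throughout this section, we fix a real problem with $\ell = 0$ and set $f := s_{\mu^1} \cdots s_{\mu^c}$. Let $t_1, \ldots, t_c$ be distinct positive numbers, and set $z_j := \sqrt{-1} \, t_j$. Let $C$ be the instance attaching $\mu^j$ to $\pm z_j$, and set $S := S(\alpha, C, \gamma)$.

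\subsection{The half-turn}

Let $\sigma$ be the automorphism of $\Gr(n,d)$ induced by the substitution $x \mapsto -x$.

\begin{lem} \label{reflect}
The configuration $C$ is transverse, and $\overline{X} = \sigma X$ for all $X \in S$.
\end{lem}

\begin{proof}
Let $\rho$ be the automorphism induced by $x \mapsto \sqrt{-1} \, x$. It carries $S$ isomorphically onto the solution scheme for the real points $\pm t_j$. By Theorem~\ref{mtv}, the scheme $S$ is reduced, whatever $\alpha$ and $\gamma$ may be, and $\rho X$ is real for all $X \in S$. Thus, $\rho X = \overline{\rho X} = \rho^{-1} \overline{X}$, whence $\overline{X} = \rho^2 X = \sigma X$.
\end{proof}

The fixed locus of $\sigma$ is a union of products of Grassmannians. Purbhoo \cite{Purbhoo} used this fact, and its analogue for rotations of higher order, to count fixed points in fibers of the Wronski map by ribbon tableaux. We carry out the count for arbitrary conditions.

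\begin{prop} \label{fixed}
The number of points of $S$ fixed by $\sigma$ is $D(\gamma/\alpha; f)$.
\end{prop}

\begin{proof}
A space $X$ is fixed by $\sigma$ if and only if
\[X = \iota(Y_0, Y_1) := \lbrace g_0(x^2) + x g_1(x^2) : g_0 \in Y_0, \; g_1 \in Y_1 \rbrace\]
for some spaces $Y_0$ and $Y_1$ of polynomials of degrees less than $d_0 := \lceil d/2 \rceil$ and $d_1 := \lfloor d/2 \rfloor$, respectively. The exponents of $X$ at $0$ are then the numbers $2e + p$, where $e$ is an exponent of $Y_p$ at $0$. The same holds for degrees.

By Proposition~\ref{proper}, if $X \in S$, it follows that $\dim Y_p = n_p(\alpha) = n_p(\gamma)$. Therefore, we may assume that $n_p(\alpha) = n_p(\gamma) =: n_p$. It also follows that $Y_p$ belongs to the Richardson variety
\[R_p := \Omega_{\alpha^{(p)}}(0) \cap \Omega_{(\gamma^{(p)})^{\vee}}(\infty) \subset \Gr(n_p, d_p).\]
If $\alpha^{(p)} \not\subset \gamma^{(p)}$ for some $p$, then $R_p$ is empty and $D(\gamma/\alpha; f) = 0$. Otherwise, $R := \iota(R_0 \times R_1)$ is a subvariety of $\Omega_{\alpha}(0) \cap \Omega_{\gamma^{\vee}}(\infty)$ of dimension
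\[\sum_{p=0}^1 \left( |\gamma^{(p)}| - |\alpha^{(p)}| \right) = \frac{|\gamma| - |\alpha|}{2} = \sum_{j=1}^c |\mu^j|.\]

Consider the scheme
\[Z := R \cap \Omega_{\mu^1}(z_1) \cap \cdots \cap \Omega_{\mu^c}(z_c),\]
in which only one point of each pair appears. Since $\sigma$ restricts to the identity on $R$ and carries $\Omega_{\mu^j}(z_j)$ to $\Omega_{\mu^j}(-z_j)$, these two Schubert varieties cut out the same subscheme of $R$. Hence $Z = R \cap S$. In particular, the points of $Z$ are precisely the fixed points in $S$. Furthermore, $Z$ is reduced, for it is a closed subscheme of the finite reduced scheme $S$.

The intersection defining $Z$ is proper. The intersection multiplicity at each point lies between $1$ and the length of $Z$ at that point (cf. Proposition 7.1 in Fulton \cite{Fulton}), so it is equal to $1$. Thus, $|Z|$ is the integral of the class $f$ over $R$.

The tautological bundle restricts on $R_0 \times R_1$ to the direct sum of the two tautological bundles, so $f$ restricts to its coproduct $\Delta f$. The integral of a symmetric function $g$ over $R_p$ is $\langle g, s_{\gamma^{(p)}/\alpha^{(p)}} \rangle$. We conclude that
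\[|Z| = \left\langle \Delta f, \; s_{\gamma^{(0)}/\alpha^{(0)}} \otimes s_{\gamma^{(1)}/\alpha^{(1)}} \right\rangle = D(\gamma/\alpha; f). \qedhere\]
\end{proof}

\subsection{Sharpness}

\begin{thm} \label{main}
For every real problem with $\ell = 0$,
\[N = |a| = D(\gamma/\alpha; s_{\mu^1} \cdots s_{\mu^c}).\]
Every instance whose points lie on the imaginary axis is transverse and has exactly $|a|$ real solutions.
\end{thm}

\begin{proof}
By Lemma~\ref{reflect} and Proposition~\ref{fixed}, such an instance is transverse and has $D(\gamma/\alpha; f)$ real solutions. By Proposition~\ref{little}, this number is $|a|$. By Theorem~\ref{mt}, no instance has fewer.
\end{proof}

\begin{rem}
The number of real solutions is locally constant near a transverse instance, so the minimum is attained on a nonempty open set of instances.
\end{rem}

\begin{exam} \label{square}
In $\Gr(4,8)$, the problem with four conditions $(2,2)$ has six solutions.

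Suppose that no point is real. Then $\alpha = \varnothing$ and $\gamma = (4,4,4,4)$, so $\gamma^{(0)} = \gamma^{(1)} = (2,2)$. Hence $N = \langle s_{22}^2, s_{22}^2 \rangle = 6$, and all solutions are always real.

Suppose instead that two points are real. Then $\alpha = (2,2)$ and $\gamma = (4,4,2,2)$, so $\gamma^{(p)}/\alpha^{(p)} = (2,1)/(1)$ for both $p$. Hence $N = \langle s_{22}, s_1^4 \rangle = 2$.
\end{exam}

\section{Additional real points}

\subsection{Gluing instances}

For a symmetric transverse configuration $C$, let $r_C(\gamma, \alpha)$ be the number of real points of $S(\alpha, C, \gamma)$. Let $tC$ be obtained from $C$ by multiplying all points by $t$.

The next proposition is a form of the smoothing of limit linear series (cf. Eisenbud--Harris \cite{EH2}), which was applied to real osculating problems by Speyer \cite{Speyer} and by Levinson and Purbhoo \cite{LP}. We give a direct proof.

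\begin{prop} \label{glue}
Let $C'$ and $C''$ be symmetric transverse configurations. For all sufficiently small $t > 0$, the configuration $C := tC' \cup C''$ is symmetric and transverse, and
\[r_C(\gamma, \alpha) = \sum_{|\kappa| = |\alpha| + |C'|} r_{C''}(\gamma, \kappa) \, r_{C'}(\kappa, \alpha).\]
\end{prop}

\begin{proof}
Fix $\alpha$ and $\gamma$, and consider a triple $(\kappa, X', X'')$ with $X' \in S(\alpha, C', \kappa)$ and $X'' \in S(\kappa, C'', \gamma)$. We work in the affine chart of spaces with a basis
\[x^e + \sum_{j \notin E(\kappa), \; j < e} u_{ej} x^j + \sum_{j \notin E(\kappa), \; e < j < d} v_{ej} x^j \qquad (e \in E(\kappa)).\]
In this chart, $\lbrace v = 0 \rbrace = \Omega^{\circ}_{\kappa^{\vee}}(\infty)$ and $\lbrace u = 0 \rbrace = \Omega^{\circ}_{\kappa}(0)$. By Proposition~\ref{proper}, we may write $X' = (u', 0)$ and $X'' = (0, v'')$.

Let $t \cdot u$ and $t \cdot v$ be obtained by multiplying the coordinate indexed by $(e,j)$ by $t^{|e-j|}$. For $t \neq 0$, the substitution $x \mapsto tx$ carries $(t \cdot u, v)$ to $(u, t \cdot v)$.

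The variety $\Omega_{\alpha}(0)$ and the Schubert varieties of $C'$ are smooth at $X'$. Thus, near $X'$, their intersection is cut out by a system $\varphi'$ of $|\alpha| + |C'| = |\kappa|$ equations. There are $|\kappa|$ coordinates $u$, and $S(\alpha, C', \kappa)$ is reduced, so $\partial \varphi'/\partial u$ is invertible at $X'$. Similarly, near $X''$, the intersection of $\Omega_{\gamma^{\vee}}(\infty)$ with the Schubert varieties of $C''$ is cut out by a system $\varphi''$ for which $\partial \varphi''/\partial v$ is invertible at $X''$.

Consider the equations
\[\varphi'(u, t \cdot v) = 0 \quad \text{and} \quad \varphi''(t \cdot u, v) = 0.\]
At $t = 0$, they have the solution $(u', v'')$, where the Jacobian is block diagonal and invertible. By the implicit function theorem, this solution extends to a solution $(u(t), v(t))$ for small $t$.

Set $X_t := (t \cdot u(t), v(t))$. The second equation says that $X_t$ satisfies the conditions of $C''$ and the condition at $\infty$. For $t \neq 0$, the first says that $X_t$ satisfies the conditions of $tC'$ and the condition at $0$. Hence $X_t \in S(\alpha, C, \gamma)$.

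As $t \rightarrow 0$, the space $X_t$ tends to $X''$, and its image under $x \mapsto tx$ tends to $X'$. Therefore, for small $t > 0$, distinct triples yield distinct solutions. The number of triples is
\[\sum_{\kappa} \langle s_{\alpha} s_{C'}, s_{\kappa} \rangle \langle s_{\kappa} s_{C''}, s_{\gamma} \rangle = \langle s_{\alpha} s_C, s_{\gamma} \rangle,\]
so we have found all solutions, and $S(\alpha, C, \gamma)$ is reduced. Comparing limits, we see that $\overline{X_t}$ is the solution associated to $(\kappa, \overline{X'}, \overline{X''})$. Thus, $X_t$ is real if and only if $X'$ and $X''$ are real.
\end{proof}

\begin{thm} \label{upper}
Given a real problem, set
\[m_{\kappa} := D(\kappa/\alpha; s_{\mu^1} \cdots s_{\mu^c}) \, \langle s_{\lambda^1} \cdots s_{\lambda^{\ell}}, s_{\gamma/\kappa} \rangle.\]
Then some transverse instance has exactly $\sum_{\kappa} m_{\kappa}$ real solutions, and
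\[|a| = \Big| \sum_{\kappa} \epsilon(\kappa) m_{\kappa} \Big| \leq N \leq \sum_{\kappa} m_{\kappa}.\]
In particular, if $\gamma/\alpha$ is a horizontal or vertical strip, then $N = |a|$.
\end{thm}

\begin{proof}
Let $C'$ attach the $\mu^j$ to conjugate pairs on the imaginary axis, and let $C''$ attach the $\lambda^i$ to real points. The first claim follows from Proposition~\ref{glue}, in view of Theorems~\ref{mtv} and \ref{main}. The expression for $|a|$ follows from Proposition~\ref{little}.

If $m_{\kappa} \neq 0$, then $\alpha \subset \kappa \subset \gamma$, and $\kappa$ is obtained from $\alpha$ by adding $\sum_j |\mu^j|$ dominoes. If $\gamma/\alpha$ is a horizontal strip, these are all horizontal. If it is a vertical strip, they are all vertical. In either case, $\epsilon(\kappa)$ is the same for all $\kappa$ with $m_{\kappa} \neq 0$.
\end{proof}

\subsection{Three real points}

A third real point can introduce cancellation, and the bound may then fail to be sharp. We start from a known instance of this failure and amplify it.

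\begin{thm}[Hein--Sottile--Zelenko \cite{HSZ}] \label{hsz}
Impose simple conditions on $\Gr(3,6)$ at nine distinct points of $\mathbb{P}^1$ forming a set invariant under conjugation. The number of real solutions, counted with multiplicity, is congruent to $2$ modulo $4$.
\end{thm}

For $k \geq 1$, set $n := 3k$ and $d := 11k - 5$. Define partitions $\lambda(k)$ and $\gamma(k)$ by
\[E(\lambda(k)) = \bigcup_{b=0}^{k-1} \left( 4b + \lbrace 0, 1, 3 \rbrace \right) \quad \text{and} \quad E(\gamma(k)) = \bigcup_{b=0}^{k-1} \left( 11b + \lbrace 2, 4, 5 \rbrace \right).\]
Note that $|\lambda(k)| = \sum_b (3b+1)$ and $|\gamma(k)| = 8 |\lambda(k)|$.

Let $W$ be a real monic polynomial of degree $8$ with distinct roots. Let $S_k$ be the set of spaces with exponents $E(\lambda(k))$ at each root of $W$ and with degrees $E(\gamma(k))$. Since $\lambda(1) = \gamma(1)^{\vee} = (1)$, Theorem~\ref{hsz} applies to $S_1$.

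\begin{lem} \label{product}
For all $k \geq 2$, there is a bijection $S_k \rightarrow S_1 \times S_{k-1}$ commuting with complex conjugation.
\end{lem}

\begin{proof}
Let $X \in S_k$, and let $U \subset X$ consist of the elements of degree at most $5$. The degrees in $U$ are $2, 4, 5$, so its Wronskian has degree $8$. At each root of $W$, the exponents of $U$ belong to $E(\lambda(k))$. Thus, the Wronskian vanishes there, to order $1$ if the exponents are $0, 1, 3$ and to higher order otherwise. Hence $U \in S_1$, and $U$ has a basis $u_1, u_2, u_3$ with Wronskian $W$.

For any $U \in S_1$ with such a basis, set
\[L_U(g) := W^{-2} \Wr(u_1, u_2, u_3, g).\]
The operator $L_U$ depends only on $U$, and its kernel is $U$. If $g$ has order $e \notin \lbrace 0, 1, 3 \rbrace$ at a root of $W$, then $L_U(g)$ has order $e - 4$ there. If $g$ has degree $e \notin \lbrace 2, 4, 5 \rbrace$, then $L_U(g)$ has degree $e - 11$. It follows that $L_U(X)$ consists of polynomials and belongs to $S_{k-1}$. The map $X \mapsto (U, L_U(X))$ is injective and commutes with conjugation.

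Conversely, let $(U, Y) \in S_1 \times S_{k-1}$. For $y \in Y$, variation of parameters shows that the polynomial
\[g := u_1 \int \Wr(u_2, u_3) y - u_2 \int \Wr(u_1, u_3) y + u_3 \int \Wr(u_1, u_2) y\]
satisfies $L_U(g) = y$. Thus, $X := L_U^{-1}(Y)$ is a $3k$-dimensional space of polynomials containing $U$. The same rules for orders and degrees show that $X \in S_k$.
\end{proof}

\begin{thm} \label{gap}
Consider the real problem in $\Gr(3k, 11k-5)$ with $\ell = 1$ and $c = 3$ given by
\[\alpha = \lambda^1 = \mu^1 = \mu^2 = \mu^3 = \lambda(k) \quad \text{and} \quad \gamma = \gamma(k).\]
Then $a = 0$ and $N \geq 2^k$.
\end{thm}

\begin{proof}
Given an instance, let $W$ have as its roots $0$ and the seven points of the instance. By Proposition~\ref{proper}, the set of solutions is $S_k$.

By Theorem~\ref{mtv}, the solution scheme for $k = 1$ is reduced for a nonempty Zariski open set of complex $7$-tuples of points. The instances form an open subset of a real form of $\mathbb{C}^7$, so that scheme is reduced for a dense set of instances. For these, $S_1$ has at least two real points by Theorem~\ref{hsz}, whence $S_k$ has at least $2^k$ real points by Lemma~\ref{product}. Every instance is a limit of such instances, and a limit of real solutions is real. By conservation of number, every instance has at least $2^k$ real solutions, counted with multiplicity.

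It remains to compute $a$. Divide the variables $x_1, \ldots, x_{3k}$ into consecutive triples $\mathbf{x}_0, \ldots, \mathbf{x}_{k-1}$, and let $\pi_b$ be the product of the variables in $\mathbf{x}_b$. Let $\delta$ denote the Vandermonde determinant $\det(x_i^{j-1})$ in any list of variables. Then $a$ is the coefficient of $\prod_b \pi_b^{11b} \mathbf{x}_b^{(2,4,5)}$ in
\[F := \delta(x_1, \ldots, x_{3k}) \, s_{\lambda(k)}(x_1, \ldots, x_{3k})^2 \, s_{\lambda(k)}(x_1^2, \ldots, x_{3k}^2)^3.\]

Assign weight $b$ to the variables in $\mathbf{x}_b$. For $e_1 < \cdots < e_{3k}$, the top-weight part of $\det(x_i^{e_j})$ is the product of its diagonal $3 \times 3$ minors. Hence the top-weight part of $\delta$ is $\prod_b \pi_b^{3b} \delta(\mathbf{x}_b)$, and that of $s_{\lambda(k)}$ is $\prod_b \pi_b^{b} \, p_1(\mathbf{x}_b)$. The top-weight part of $F$ is therefore
\[\prod_{b=0}^{k-1} \pi_b^{11b} \, \delta(\mathbf{x}_b) \, p_1(\mathbf{x}_b)^2 \, p_2(\mathbf{x}_b)^3.\]
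Our monomial has this same weight, so $a = \langle p_1^2 p_2^3, s_{332} \rangle^k$. The inner product is the value at an odd permutation of the character of $\mathfrak{S}_8$ indexed by the self-conjugate partition $(3,3,2)$, so it is zero.
\end{proof}

\section{Sharpness in Arbitrary Type}

\subsection{Review}

Let $\mathfrak{g}$ be a complex simple Lie algebra with Chevalley generators $e_i, f_i$. Let $\nu_1, \ldots, \nu_m, \gamma$ be dominant weights. Set $V := V(\nu_1) \otimes \cdots \otimes V(\nu_m)$, and let $M \subset V$ be the space of highest weight vectors of weight $\gamma$.

A bar denotes conjugation with respect to the split real form. The product of the Shapovalov forms is a symmetric bilinear form $(\cdot, \cdot)$ on $M$, positive definite on real vectors.

For distinct $z_1, \ldots, z_m \in \mathbb{C}$, let $\mathcal{A}(z) \subset (U(\mathfrak{g})^{\otimes m})^{\mathfrak{g}}$ be the \textit{Gaudin algebra} of Feigin, Frenkel, and Reshetikhin \cite{FFR}. It is commutative and has the following properties.
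\begin{enumerate}
\item $\mathcal{A}(z)$ is unchanged by an affine transformation of the points. Permuting the points permutes the tensor factors, and $\overline{\mathcal{A}(z)} = \mathcal{A}(\overline{z})$.
\item The elements of $\mathcal{A}(z)$ are symmetric with respect to $(\cdot, \cdot)$ (cf. Lu \cite{Lu}).\footnote{The algebra $\mathcal{A}(z)$ is generated by images of the Feigin--Frenkel center $\mathfrak{z} \subset U(t^{-1}\mathfrak{g}[t^{-1}])$ under evaluation maps. Thus, it suffices that the antiautomorphism induced by $e_i \leftrightarrow f_i$ fix $\mathfrak{z}$ pointwise. It preserves $\mathfrak{z}$, which is the centralizer of the quadratic Segal--Sugawara element \cite{Ryb1}. It also leaves unchanged the Harish-Chandra projection, which is injective on $\mathfrak{z}$ \cite{Frenkel}.}
\item If the points are real, then $M$ is a direct sum of eigenlines for $\mathcal{A}(z)$ with distinct characters (cf. Rybnikov \cite{Ryb2}).
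\end{enumerate}

Let $B(\nu)$ be the crystal of $V(\nu)$, and let $\xi$ be its Sch\"utzenberger involution. Let $\mathcal{B}$ be the set of connected components of highest weight $\gamma$ in $B(\nu_1) \otimes \cdots \otimes B(\nu_m)$.

The cactus group acts on tensor products of $m$ crystals (cf. Henriques--Kamnitzer \cite{HK}). Its generator $s_{1,m}$ acts on connected components as the map
\begin{equation} \label{rev}
b_1 \otimes \cdots \otimes b_m \mapsto \xi(b_m) \otimes \cdots \otimes \xi(b_1)
\end{equation}
does. The cactus group is also the $\mathfrak{S}_m$-equivariant fundamental group of $\overline{M}_{0,m+1}(\mathbb{R})$, and as such it acts on Gaudin eigenlines by monodromy.

\begin{thm}[Halacheva--Kamnitzer--Rybnikov--Weekes \cite{HKRW}] \label{hkrw}
Let $t_1 < \cdots < t_m$ be real. For each ordering of the weights, there is a bijection from the set of eigenlines of $\mathcal{A}(t)$ in $M$ to $\mathcal{B}$, and these bijections intertwine the two actions of the cactus group.
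\end{thm}

\subsection{The signature bound}

Fix an involution $\pi \in \mathfrak{S}_m$ with $\nu_{\pi(i)} = \nu_i$ for all $i$, and let $P$ be the corresponding permutation of the factors of $V$. An \textit{instance} is now a tuple $z$ of distinct points with $z_{\pi(i)} = \overline{z_i}$. Its real points are the $z_i$ with $\pi(i) = i$, together with $\infty$, which carries the weight $\gamma$.

For an instance $z$, the map $A \mapsto A^{\dagger} := P \overline{A} P$ is an antilinear involution of $\mathcal{A}(z)$. Given a character $\chi$ of $\mathcal{A}(z)$, set $\chi^{\dagger}(A) := \overline{\chi(A^{\dagger})}$, and let $M_{\chi} \subset M$ be the generalized eigenspace of $\chi$.

\begin{df}
The \textit{number of real solutions} of the instance $z$ is
\[N(z) := \sum_{\chi = \chi^{\dagger}} \dim M_{\chi}.\]
\end{df}

For $\mathfrak{g} = \mathfrak{sl}_n$, this is the number of real solutions of the corresponding Schubert problem (cf. \cite{MT}). In general, the characters are monodromy-free opers for the Langlands dual of $\mathfrak{g}$ (cf. \cite{Ryb2}), and $N(z)$ counts the real ones. The following argument is that of Mukhin and Tarasov \cite{MT}.

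\begin{prop} \label{signature}
For every instance, $N(z) \geq |\tr(P|_M)|$.
\end{prop}

\begin{proof}
The form $h(u,v) := (P \overline{u}, v)$ on $M$ is Hermitian and nondegenerate. Since $P$ is a real orthogonal involution, the signature of $h$ is $\tr(P|_M)$.

By property (2), we have $h(A^{\dagger} u, v) = h(u, Av)$ for all $A \in \mathcal{A}(z)$. Thus, $M_{\chi}$ is orthogonal to $M_{\chi'}$ unless $\chi' = \chi^{\dagger}$. If $\chi \neq \chi^{\dagger}$, it follows that $M_{\chi} \oplus M_{\chi^{\dagger}}$ is an orthogonal summand of signature zero. The remaining summands have total dimension $N(z)$.
\end{proof}

\subsection{Reversing the canonical basis}

For the remainder of the section, suppose that $\pi$ has at most one fixed point. After relabeling, we may assume that $\pi(i) = m + 1 - i$. Then $P$ reverses the tensor factors, and \eqref{rev} induces an involution $\tau$ of $\mathcal{B}$.

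The next proposition is an instance of Stembridge's $q = -1$ phenomenon \cite{Stembridge}, and closely related statements appear in Kamnitzer--Tingley \cite{KT} and Gossow--Yacobi \cite{GY}. We prove it by factoring $P$ into two long-element symmetries, as Henriques and Kamnitzer \cite{HK} do for the commutor and Rush \cite{Rush} does for the long cycle.

\begin{prop} \label{trace}
The number of fixed points of $\tau$ is $|\tr(P|_M)|$.
\end{prop}

\begin{proof}
We may assume that $M \neq 0$. Let $i \mapsto i^*$ be the diagram automorphism induced by $-w_0$. Let $\theta$ be the automorphism of $U_q(\mathfrak{g})$ given by $e_i \mapsto f_{i^*}$, $f_i \mapsto e_{i^*}$, and $K_i \mapsto K_{i^*}^{-1}$. By Proposition 21.1.2 in Lusztig \cite{Lusztig}, the involution $\xi$ of the canonical basis of $V(\nu)$ extends to a linear map satisfying $\xi(uv) = \theta(u) \xi(v)$. Define
\[\Xi(v_1 \otimes \cdots \otimes v_m) := \xi(v_m) \otimes \cdots \otimes \xi(v_1).\]
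Since $\theta$ reverses the coproduct, we have $\Xi(uv) = \theta(u) \Xi(v)$.

The canonical basis of $V$ consists of the unique bar-invariant lifts of the pure tensors of canonical basis elements to the $\mathbb{Z}[q^{-1}]$-lattice those tensors span (cf. section 27.3 in \cite{Lusztig}). Here the bar involution is the one defined by the quasi-$R$-matrix $\Theta$. The uniqueness of $\Theta$ (cf. Theorem 4.1.2 in \cite{Lusztig}) implies that $(\theta \otimes \theta)(\Theta_{21}) = \Theta$. Thus, $\Xi$ commutes with the bar involution, so it permutes the canonical basis according to \eqref{rev}.

Let $Q$ be the quotient of the sum of the isotypic components of $V$ of highest weight $\geq \gamma$ by the sum of those of highest weight $> \gamma$. By Propositions 27.1.7 and 27.1.8 in \cite{Lusztig}, $Q$ inherits a canonical basis, and it is a direct sum of copies of the based module $V(\gamma)$, indexed by $\mathcal{B}$. The map $\Xi$ descends to $Q$. It sends the highest basis element of the copy indexed by $K \in \mathcal{B}$ to the lowest basis element of the copy indexed by $\tau(K)$. Specializing at $q = 1$, we obtain
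\[Q \cong V(\gamma) \otimes \mathbb{C}^{\mathcal{B}} \quad \text{and} \quad \Xi = \xi \otimes \tau.\]

At $q = 1$, the automorphism $\theta$ of $\mathfrak{g}$ is inner. It is given by a representative $g$ of $w_0$ in the simply connected group. By Schur's lemma, $\xi$ is a scalar multiple of $g$ on each irreducible representation. Hence $\Xi$ is a scalar multiple of $Pg$ on $V$, while $g$ is a scalar multiple of $\xi \otimes 1$ on $Q$.

It follows that $P$ acts on $Q$ as $\varepsilon (1 \otimes \tau)$ for some scalar $\varepsilon$. Since $P$ and $\tau$ are involutions, $\varepsilon = \pm 1$. Finally, $M$ maps isomorphically onto the $\gamma$-weight space of $Q$, so $\tr(P|_M) = \varepsilon \tr(\tau)$.
\end{proof}

\begin{thm} \label{gaudin}
Let $\mathfrak{g}$ be any complex simple Lie algebra, and suppose that $\pi$ has at most one fixed point. Then
\[\min_z N(z) = |\tr(P|_M)| = \left| \lbrace K \in \mathcal{B} : \tau(K) = K \rbrace \right|.\]
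The minimum is attained by every instance whose points lie on the imaginary axis.
\end{thm}

\begin{proof}
In view of Propositions~\ref{signature} and \ref{trace}, it suffices to show that $N(z) = |\tr(P|_M)|$ for $z = \sqrt{-1} \, t$ with $t$ real. Neither side is affected by relabeling, so we may assume that $t_1 < \cdots < t_m$. Then $\pi(i) = m+1-i$ and $t_{m+1-i} = -t_i$.

By property (1), we have $\mathcal{A}(z) = \mathcal{A}(t)$. This algebra is spanned by its real elements, which act on $M$ as real symmetric operators. Hence its eigenlines, which have distinct characters by property (3), are spanned by real vectors. If $L$ is the eigenline with character $\chi$, then $P \overline{L} = PL$ is the eigenline with character $\chi^{\dagger}$. Thus, $N(z)$ is the number of eigenlines fixed by $P$.

The tuples $t$ and $(t_m, \ldots, t_1) = -t$ define the same point of $\overline{M}_{0,m+1}(\mathbb{R})$. The generator $s_{1,m}$ of the equivariant fundamental group is represented by the permutation $\pi$ together with the constant path at this point. Therefore, $s_{1,m}$ acts on eigenlines by $L \mapsto PL$. By Theorem~\ref{hkrw}, the number $N(z)$ is equal to the number of fixed points of $\tau$, and the conclusion follows from Proposition~\ref{trace}.
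\end{proof}

\begin{exam}
Suppose that $\gamma = 0$ and $\pi$ has no fixed point, with weights $\mu_1, \ldots, \mu_c$ at the conjugate pairs. Set $U := V(\mu_1) \otimes \cdots \otimes V(\mu_c)$. Then $P$ is the flip on $M = (U \otimes U)^{\mathfrak{g}}$.

Each self-dual irreducible summand $V(\kappa)$ of $U$ contributes $(-1)^{\langle \kappa, 2\rho^{\vee} \rangle}$ to the trace, and the other summands contribute nothing. The signs agree because the weights $\kappa$ are congruent modulo the root lattice. Hence the least number of real solutions is the number of self-dual irreducible summands of $U$, counted with multiplicity.

For $\mathfrak{g} = \mathfrak{sl}_4$ and $\mu_1 = \mu_2 = 2\omega_2$, all six summands of $U$ are self-dual, which recovers the first computation in Example~\ref{square}.
\end{exam}

\end{document}
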